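# Determining the cost of pure dynamic programming for the TSP on graphs of bounded pathwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The textbook dynamic program for the traveling salesperson problem (TSP) on graphs of pathwidth $k$ uses $k^{k/2}2^{O(k)}$ operations per vertex, all of them minima and sums. We prove that this is optimal: there are graphs of pathwidth $k$ with $k^{O(1)}$ vertices on which every tropical circuit for the TSP has size $k^{k/2}2^{-O(k)}$. We first turn tropical circuits into circuits in decomposable negation normal form (DNNF), and then bound these with the adversarial rectangle game of de Colnet and Mengel. To analyze the game, we solve exactly a problem of Raz and Spieker: the pairs of perfect matchings of $K_{n,n}$ that form a Hamiltonian cycle cannot be covered by fewer than $n!$ rectangles. Before, this number was only known to be $n^{\Omega(n)}$.

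## 1 Introduction

Dynamic programming along a decomposition is the standard way of solving optimization problems on graphs of small width. Many of these algorithms are *pure*, meaning that their recurrences use only minima and sums. Such algorithms are modeled by tropical circuits, for which one can prove unconditional lower bounds [7, 8, 10].

For connectivity problems, pure algorithms have been overtaken by algebraic ones, which solve the TSP in time $2^{O(k)}|V(G)|^{O(1)}$ on graphs of width $k$ [1, 3]. The textbook pure algorithm is slower, because it has a table entry for every way of pairing up the ends of paths in a bag. Kluk and Nederlof [9] began the study of how much of this cost is unavoidable, and left a gap between their lower bound and the textbook algorithm. We close this gap up to a factor $2^{O(k)}$.

**Theorem 1.** *For every sufficiently large $k$ there is a graph $G$ of pathwidth at most $k$ with $O(k^8)$ vertices such that every tropical circuit for the TSP on $G$ has size at least $k^{k/2}2^{-O(k)}$. The same bound holds for minimum spanning trees of $G$ and, on an orientation of $G$, for the directed TSP and for minimum arborescences.*

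*Conversely, on every Hamiltonian graph or digraph $G$ of pathwidth $k$, the TSP has a tropical circuit of size $k^{k/2}2^{O(k)}|V(G)|$.*

The lower bound of [9] is $2^{\Omega(k\log\log k)}$. It rests on a communication problem of Raz and Spieker [12], in which two players each hold a perfect matching of $K_{n,n}$ and must decide whether the union is a Hamiltonian cycle. Raz and Spieker showed that the matrix of this problem has rank $2^{O(n)}$ but nondeterministic communication complexity $\Omega(n\log\log n)$. Zhang [13] recently improved this to $\Omega(n\log n)$, by showing that a rectangle of Hamiltonian pairs has at most $n^{(2-\Omega(1))n}$ elements.

The order of growth $2^{\Theta(k\log k)}$ should thus be credited to the combination of [9] and [13]. It leaves open whether a pure algorithm can run in, say, the square root of the textbook time. To exclude this, we determine the largest rectangle exactly.

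**Theorem 2.** *Let $A,B\subseteq S_n$ be such that $\tau\sigma$ is an $n$-cycle for all $\sigma\in A$ and $\tau\in B$. Then $|A||B|\le (n-1)!$. Consequently, the least number of such rectangles $A\times B$ that cover all pairs $(\sigma,\tau)$ whose product is an $n$-cycle is exactly $n!$.*

So no nondeterministic protocol for the problem of Raz and Spieker improves on announcing one player's whole input. Like Zhang's proof, ours is a recursion on $n$. We delete an arc from the Hamiltonian cycle and consider the positions at which it can be reinserted without leaving the rectangle. Two consecutive arcs belong to different players, and it turns out that their reinsertion positions exclude each other.

The proof of Theorem 1 then has two steps. First, as in [7], a tropical circuit yields a DNNF that accepts all Hamiltonian cycles and only connected subgraphs. Second, we bound the size of such a DNNF with the game that de Colnet and Mengel [5] introduced for Tseitin-formulas, refining [2]. In this game one player covers models by rectangles, while an adversary decides where the variables are cut.

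Our adversary ignores most of the graph and cuts through a family of constant-size gadgets. Each side of the cut then controls many transpositions, and together these generate an almost uniform permutation. Every rectangle of the game therefore obeys Theorem 2, and the reduction loses only a factor of two.

## 2 Preliminaries

*Notions on graphs.* A path decomposition of $G$ is a sequence of vertex sets, called bags, such that every edge lies in a bag and every vertex lies in a nonempty interval of bags. Its width is the size of a largest bag minus one. The pathwidth of $G$ is the least width of a path decomposition. For digraphs, pathwidth and connectivity refer to the underlying undirected graph. We identify an assignment to $E(G)$ with the spanning subgraph formed by the edges set to $1$. Permutations are composed from right to left.

*Tropical circuits.* A tropical circuit over a set $E$ has inputs $x_e$ for $e\in E$, the constant $0$, and binary gates $\min$ and $+$. It *solves* a nonempty family $\mathcal F\subseteq 2^E$ if it outputs $\min_{F\in\mathcal F}\sum_{e\in F}x_e$ for all nonnegative weights. For the TSP, $\mathcal F$ is the family of Hamiltonian cycles. The $(\max,+)$-circuits of [9] are correct for all real weights, so they become circuits of this kind when the weights are negated.

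*DNNF.* A DNNF [4] is a circuit with literals and constants as inputs and binary $\lor$- and $\land$-gates, in which the two children of each $\land$-gate mention disjoint sets of variables. It is *complete* if the two children of each $\lor$-gate mention the same variables. The size $|D|$ is the number of gates. By inserting subcircuits $x\lor\overline x$, a DNNF over $E$ can be made complete and made to mention all of $E$. This increases its size by a factor $O(|E|)$.

*Rectangles and the adversarial game.* A rectangle for a partition $(E_1,E_2)$ of $E$ is a set $R_1\times R_2$ with $R_i\subseteq\{0,1\}^{E_i}$. A v-tree is a rooted binary tree whose leaves are the elements of $E$. Each of its nodes induces a partition of $E$ into the leaves below the node and the other leaves.

Let $f$ be a Boolean function on $E$ and let $S$ be a set of models of $f$. The game of [5] is played in rounds. Charlotte names some $a\in S$ and a v-tree. Adam selects a partition induced by this v-tree. Charlotte then gives a rectangle for that partition which contains $a$ and consists of models of $f$. Let $aR(f,S)$ be the least number of rounds within which Charlotte can be sure to cover $S$.

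**Theorem 3** ([5])**.** *Every complete DNNF computing $f$ has size at least $aR(f,S)$.*

## 3 Reduction From Tropical Circuits to DNNF

The following is the lower envelope argument of Jerrum and Snir [7], stated for DNNF.

**Lemma 4.** *Let all members of $\mathcal F$ have the same size $h$. If a tropical circuit of size $s$ solves $\mathcal F$, then there is a DNNF of size at most $s$ whose models are the sets containing a member of $\mathcal F$.*

*Proof.* Every gate *produces* a nonempty set of vectors in $\mathbb N^E$. The input $x_e$ produces the unit vector of $e$, and $0$ produces the zero vector. A $\min$-gate produces the union of the sets of its children, and a $+$-gate their Minkowski sum. If the output produces $P$, then the circuit computes $\min_{b\in P}\langle b,x\rangle$.

Let $b\in P$. Giving weight $0$ to the support of $b$ and weight $1$ to everything else shows that this support contains a member of $\mathcal F$.

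Now let $F\in\mathcal F$. Give weight $1$ to $F$ and weight $h+1$ to everything else. Some $b\in P$ has value $h$. Its support lies in $F$ and contains a member of $\mathcal F$, so $b$ is the characteristic vector of $F$. Thus the vectors of least coordinate sum in $P$ are exactly the characteristic vectors of members of $\mathcal F$.

Call the least coordinate sum produced at a gate its *degree*. Replace each $\min$-gate whose children have different degrees by its child of smaller degree, and delete the gates that no longer reach the output. By induction, each remaining gate produces exactly its former vectors of least coordinate sum. In particular the output produces only $0/1$-vectors.

The two children of a $+$-gate now have no variable in common. Otherwise the gate would produce a vector with an entry at least $2$, and so would the output. Replacing $\min$, $+$ and $0$ by $\lor$, $\land$ and $1$ gives the DNNF. ∎

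## 4 Exact Rectangle Bounds for Pairs of Matchings

In this section we prove Theorem 2. Let $X$ and $Y$ be disjoint sets of size $n$. Let $A$ be a nonempty set of bijections $X\to Y$ and $B$ a nonempty set of bijections $Y\to X$, all viewed as sets of arcs. We call $(A,B)$ a *Hamiltonian rectangle of order $n$* if $\sigma\cup\tau$ is a single directed cycle for all $\sigma\in A$ and $\tau\in B$. Let $h(n)$ be the maximum of $|A||B|$ over these rectangles. We must show that $h(n)\le(n-1)!$.

### 4.1 Contracting and Reinserting Arcs

Fix a Hamiltonian rectangle $(A,B)$ of order $n\ge2$. Let $E_A$ and $E_B$ be the sets of arcs that occur in members of $A$ and of $B$, respectively. If $x\to y$ is in $E_A$, then $y\to x$ is not in $E_B$, since the two arcs would form a cycle of length two. Hence
$$|E_A|+|E_B|\le n^2. \tag{1}$$

Let $e=(x\to y)\in E_A$ and $\tau\in B$. We obtain $\tau/e$ from $\tau$ by replacing the two arcs $\tau^{-1}(x)\to x$ and $y\to\tau(y)$ with the single arc $\tau^{-1}(x)\to\tau(y)$. We call this new arc the *slot* of $\tau$. One recovers $\tau$ from $\tau/e$ and its slot $u\to v$ by replacing the slot with $u\to x$ and $y\to v$. Put
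$$A_e=\{\sigma\setminus\{e\} : e\in\sigma\in A\},\qquad B/e=\{\tau/e:\tau\in B\}.$$

For $e\in\sigma\in A$, the graph $(\sigma\setminus\{e\})\cup(\tau/e)$ is the cycle $\sigma\cup\tau$ with $x$ and $y$ bypassed. So $(A_e,B/e)$ is a Hamiltonian rectangle of order $n-1$. For $f\in E_B$ we define $\sigma/f$, $B_f$ and $A/f$ symmetrically. Then
$$|A_e|\,|B/e|\le h(n-1),\qquad |B_f|\,|A/f|\le h(n-1). \tag{2}$$

Different members of $B$ may have the same contraction, and we have to account for them. Fix $\sigma\in A$, $e\in\sigma$ and $\rho\in B/e$. The cycle $(\sigma\setminus\{e\})\cup\rho$ puts the $n-1$ arcs of $\rho$ in a cyclic order. Mark the slots of all $\tau\in B$ with $\tau/e=\rho$. These slots are distinct.

For such a $\tau$, let $\mathrm{back}(\sigma,\tau,e)\in\{1,\dots,n-1\}$ be the number of steps in this cyclic order from the slot of $\tau$ *backward* to the nearest marked slot. The value is $n-1$ if only one slot is marked. The gaps between consecutive marks add up to $n-1$. Summing over $\rho$ and $\sigma$ gives
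$$\sum_{\sigma\in A:\,e\in\sigma}\ \sum_{\tau\in B}\mathrm{back}(\sigma,\tau,e)=(n-1)\,|A_e|\,|B/e|. \tag{3}$$

For $f\in\tau$ we define $\mathrm{fwd}(\sigma,\tau,f)$ in the same way, with the players exchanged and the direction reversed. That is, among the arcs of $\sigma/f$ we mark the slots of all $\sigma'\in A$ with $\sigma'/f=\sigma/f$. We then count the steps from the slot of $\sigma$ *forward* to the nearest marked slot, in the cyclic order given by $(\sigma/f)\cup(\tau\setminus\{f\})$. As before,
$$\sum_{\tau\in B:\,f\in\tau}\ \sum_{\sigma\in A}\mathrm{fwd}(\sigma,\tau,f)=(n-1)\,|B_f|\,|A/f|. \tag{4}$$

The next lemma says that two consecutive gaps cannot both be small.

**Lemma 5.** *Let $\sigma\in A$ and $\tau\in B$. If $f\in\tau$ is immediately followed by $e\in\sigma$ on the cycle $\sigma\cup\tau$, then*
$$\mathrm{fwd}(\sigma,\tau,f)+\mathrm{back}(\sigma,\tau,e)\ge n.$$

*Proof.* Write the cycle as
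$$x_0\to y_0\to x_1\to y_1\to\dots\to x_{n-1}\to y_{n-1}\to x_0,$$
with $e=(x_0\to y_0)$ and $f=(y_{n-1}\to x_0)$. Let $i=\mathrm{fwd}(\sigma,\tau,f)$ and $j=n-1-\mathrm{back}(\sigma,\tau,e)$. If the claim fails, then $1\le i\le j\le n-2$.

The slot of $\sigma$ in $\sigma/f$ is $x_{n-1}\to y_0$, and $i$ steps forward from it lies $x_i\to y_i$. This arc is marked. So $A$ contains the bijection $\sigma'$ that agrees with $\sigma$ except for
$$x_{n-1}\to y_0,\qquad x_i\to y_{n-1},\qquad x_0\to y_i.$$

The slot of $\tau$ in $\tau/e$ is $y_{n-1}\to x_1$, and $n-1-j$ steps backward from it lies $y_j\to x_{j+1}$. This arc is marked as well. So $B$ contains the bijection $\tau'$ that agrees with $\tau$ except for
$$y_{n-1}\to x_1,\qquad y_j\to x_0,\qquad y_0\to x_{j+1}.$$

The arcs of the original cycle between $y_i$ and $y_j$ are unchanged. Hence $\sigma'\cup\tau'$ contains the cycle
$$x_0\to y_i\to x_{i+1}\to\dots\to y_j\to x_0,$$
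which is $x_0\to y_i\to x_0$ if $i=j$. This cycle avoids $y_0$, contradicting that $(A,B)$ is Hamiltonian. ∎

### 4.2 Proof of the Rectangle Bound

*Proof of Theorem 2.* The $2n$ arcs of each cycle $\sigma\cup\tau$ split into $n$ pairs $(f,e)$ as in Lemma 5. Sum the lemma over these pairs and over all $(\sigma,\tau)\in A\times B$. By (3) and (4), and then by (2) and (1),
$$n^2|A||B|\le(n-1)\Big(\sum_{e\in E_A}|A_e||B/e|+\sum_{f\in E_B}|B_f||A/f|\Big)\le(n-1)\,n^2\,h(n-1).$$
So $h(n)\le(n-1)\,h(n-1)$. Since $h(1)=1$, we get $h(n)\le(n-1)!$.

There are $n!\,(n-1)!$ pairs whose product is an $n$-cycle, so a cover needs at least $n!$ rectangles. One rectangle for each $\sigma$ suffices. ∎

As a by-product, we obtain the leading constant in Zhang's bound for connectivity. Here each player holds a set of edges on $n$ vertices. The nondeterministic communication complexity is the binary logarithm of the least number of rectangles of connected inputs that cover all connected inputs.

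**Corollary 6.** *The nondeterministic communication complexity of connectivity on $n$ vertices is $\frac n2\log_2 n\pm O(n)$.*

*Proof.* Give the players perfect matchings between two sets of $\lfloor n/2\rfloor$ vertices. If $n$ is odd, attach the remaining vertex by a fixed edge. By Theorem 2, at least $\lfloor n/2\rfloor!$ rectangles are needed.

For the upper bound, consider a spanning tree of a connected input and assign each of its edges to a player who holds it. One player is assigned a forest with at most $n/2$ edges. The certificate names this player and this forest. The player checks that they hold the forest, and the other player checks that it makes their own graph connected. Rooting the forest and listing parents shows that there are at most $2\cdot2^n n^{n/2}$ certificates. ∎

## 5 Cutting Switching Networks

We now construct the hard graphs and show how Adam can keep all of Charlotte's rectangles small. Throughout, $m$ is sufficiently large, and
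$$r=42,\qquad q=m^6,\qquad N=10q.$$

### 5.1 The Graphs

Start with vertices $s_1,\dots,s_m$, and call $s_i$ the *current* vertex of *track* $i$. Adding a *switch* on a set $T$ of tracks means the following. We create one new vertex for each track in $T$, add all arcs from the current vertices of $T$ to the new vertices, and make the new vertices current.

- A *shuffler* is the sequence of switches on $\{1,2\},\{2,3\},\dots,\{m-1,m\}$, repeated $m-1$ times.
- A *probe* is a switch on $\{1,\dots,r\}$.
- A *section* is a shuffler followed by a probe.

The digraph $G_m$ consists of $N$ consecutive sections, together with a *closing arc* from the last vertex of track $i$ to $s_i$ for every $i$. It has $O(m^8)$ vertices and edges. It has no parallel or antiparallel arcs, so we may identify its arcs with the edges of the underlying graph.

For each switch, form a bag from $s_1,\dots,s_m$, the vertices current just before the switch, and its new vertices. These bags are a path decomposition of width at most $2m+r-1$.

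A *routing* consists of all closing arcs and one perfect matching in every switch. Each matching is a permutation of the tracks. A routing is a spanning union of disjoint directed cycles, which correspond to the cycles of the product of these permutations. So a routing is connected exactly when this product is an $m$-cycle, and in that case it is a Hamiltonian cycle.

By bubble sort, a shuffler can realize every $g\in S_m$. Fix one realization for each $g$. Let $\mu$ be the distribution on routings in which the shuffler of section $j$ realizes a uniform $g_j\in S_m$ and its probe realizes a uniform $u_j\in S_r$, all independently. The total product is uniform in $S_m$. So the set $S$ of connected routings satisfies
$$\mu(S)=1/m. \tag{5}$$

### 5.2 Adam's Partition

A *square* in a probe is a set of four of its arcs that form a $K_{2,2}$. Call a partition of $E(G_m)$ *good* if its parts can be named $E_1,E_2$ so that, for some $\ell$:

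1. $E_1$ contains a square in each of $q$ probes among sections $1,\dots,\ell$, and
2. $E_2$ contains a square in each of $q$ probes among sections $\ell+1,\dots,N$.

**Lemma 7.** *Every v-tree of $E(G_m)$ induces a good partition.*

*Proof.* Count only the arcs of probes. Walk down from the root, always to a child with the larger count, and stop at the first node that has at most two thirds of these arcs below it. Both parts of its partition contain at least one third of them.

Call a probe *rich* for a part if the part contains at least $r^2/6$ of its $r^2$ arcs. If a fraction $\alpha$ of the probes is rich for a part, then $\alpha+(1-\alpha)/6\ge1/3$, so $\alpha\ge1/5$. Hence each part has at least $2q$ rich probes.

A rich probe contains a square of that part, by the counting argument of [11]. Indeed, its $42$ tails have average outdegree at least $7$ in the part. By convexity they account for at least $42\binom72=882$ pairs of heads with a common tail, counted with multiplicity. There are only $\binom{42}2=861$ pairs of heads, so one pair has two common tails.

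Let $\ell$ be least such that some part has $q$ rich probes among the first $\ell$, and call this part $E_1$. The other part has at most $q$ rich probes among the first $\ell$, and hence at least $q$ afterwards. ∎

### 5.3 Rectangles for Good Partitions Are Small

The squares of each part will generate an almost uniform permutation. We show this with a second moment argument for random subproducts, in the style of Erdős and Rényi [6]. The group $S_m$ acts isometrically on $\mathbb R^{S_m}$ by $(g\varphi)(\pi)=\varphi(g^{-1}\pi)$.

**Lemma 8.** *If the entries of $\varphi\in\mathbb R^{S_m}$ sum to zero and $t$ is a uniformly random transposition, then*
$$\mathbb E\,\big\|\tfrac12(\varphi+t\varphi)\big\|_2^2\le(1-m^{-4})\,\|\varphi\|_2^2.$$

*Proof.* The average of $g\varphi$ over $g\in S_m$ is zero, so the average of $\|\varphi-g\varphi\|_2^2$ is $2\|\varphi\|_2^2$. Take a $g$ that attains at least this value, and write it as a product of fewer than $m$ transpositions. By the triangle inequality, one of these transpositions $t$ satisfies $\|\varphi-t\varphi\|_2^2\ge2\|\varphi\|_2^2/m^2$.

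There are fewer than $m^2/2$ transpositions, so $\mathbb E\|\varphi-t\varphi\|_2^2\ge4\|\varphi\|_2^2/m^4$. The claim follows from
$$\big\|\tfrac12(\varphi+t\varphi)\big\|_2^2=\|\varphi\|_2^2-\tfrac14\|\varphi-t\varphi\|_2^2. \qquad ∎$$

**Lemma 9.** *Let $R$ be a rectangle for a good partition, all of whose members are connected. Then $\mu(R)\le 2/(m\cdot m!)$.*

*Proof.* Fix $\ell$ and $2q$ probes as in the definition of a good partition, and fix the required square in each of these probes. If the probe of section $j$ is one of them, let its square have tails on tracks $a_j,b_j$ and heads on tracks $c_j,d_j$. Let $t_j$ be the transposition of $a_j$ and $b_j$.

Call such a probe *active* if $u_j$ maps $\{a_j,b_j\}$ onto $\{c_j,d_j\}$. This has probability $p=1/861$. For an active probe, write $u_j=v_jt_j^{z_j}$ with $v_j(a_j)=c_j$ and $z_j\in\{0,1\}$. For all other probes put $v_j=u_j$.

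Let $\omega$ be the list of all $g_j$ and $v_j$. It determines which probes are active. Given $\omega$, the bits $z_j$ are independent and uniform, and flipping $z_j$ changes only arcs of the chosen square.

Condition on $\omega$. Let $z$ be the list of bits with $j\le\ell$, and $z'$ the list of the others. The restriction of the routing to $E_1$ depends only on $z$, and its restriction to $E_2$ only on $z'$. So the pairs $(z,z')$ whose routing lies in $R$ form a product set $Z\times Z'$.

Let $\sigma(z)$ be the permutation realized by sections $1,\dots,\ell$, and $\tau(z')$ the one realized by the remaining sections. Put $A=\sigma(Z)$ and $B=\tau(Z')$. Every routing in $R$ is connected, so Theorem 2 gives $|A||B|\le(m-1)!$.

Let $\nu$ and $\nu'$ be the distributions of $\sigma(z)$ and $\tau(z')$ given $\omega$, and let $U$ be the uniform distribution on $S_m$. Then
$$\mu(R\mid\omega)\le\nu(A)\,\nu'(B)\le\frac{(m-1)!}{(m!)^2}+\|\nu-U\|_1+\|\nu'-U\|_1. \tag{6}$$

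It remains to average the last two terms over $\omega$. Let $\nu_j$ be the distribution, given $\omega$, of the permutation realized by the first $j$ sections. Put $\varphi_j=\nu_j-U$, so that $\|\varphi_0\|_2\le1$.

If probe $j$ is not active, then $\varphi_j=v_jg_j\varphi_{j-1}$, and the norm does not change. If it is active, then
$$\varphi_j=v_jg_j\,\tfrac12(\varphi_{j-1}+t\varphi_{j-1}),\qquad\text{where } t=g_j^{-1}t_jg_j.$$
Here $t$ is a uniformly random transposition, and $t$, $v_j$ and $\varphi_{j-1}$ are independent. By Lemma 8, each of the $q$ chosen probes with $j\le\ell$ multiplies the expected squared norm by at most $1-pm^{-4}$. Therefore
$$\mathbb E\|\nu-U\|_2^2\le e^{-pq/m^4}=e^{-m^2/861}.$$

By Cauchy–Schwarz, and since $m$ is large,
$$\mathbb E\|\nu-U\|_1\le\big(m!\,e^{-m^2/861}\big)^{1/2}\le\frac1{2m\cdot m!}.$$
The same argument applied to sections $\ell+1,\dots,N$ gives this bound for $\nu'$. Averaging (6) over $\omega$ proves the lemma. ∎

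## 6 DNNF Bounds for Connectivity Problems

### 6.1 The Textbook Upper Bound

For completeness, we recall the algorithm that our lower bound matches.

**Lemma 10.** *Let $G$ be a Hamiltonian graph or digraph of pathwidth $k$. Then the TSP on $G$ has a tropical circuit of size $k^{k/2}2^{O(k)}|V(G)|$, and the set of Hamiltonian cycles of $G$ has a DNNF of this size.*

*Proof.* Order the at most $2k|V(G)|$ edges by the first bag that contains them. For every prefix of this order, at most $k+1$ *boundary* vertices meet both the prefix and the remaining edges.

A partial solution is a subset of the prefix that forms disjoint paths and gives degree two to every vertex without remaining edges. Its *state* records the degrees of the boundary vertices (in- and outdegrees for digraphs) and the pairing of the path ends. One extra state stands for a finished Hamiltonian cycle. There are at most $4^{k+1}(k+1)^{(k+1)/2}+1$ states per prefix.

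The state determines whether the next edge may be taken or skipped, and which state results. For each reachable state, compute the minimum over its incoming transitions, adding $x_e$ when the edge $e$ is taken. This is the tropical circuit. For the DNNF, take disjunctions over the incoming transitions, and conjoin $x_e$ or $\overline{x_e}$ according to whether $e$ is taken. ∎

### 6.2 Proof of the DNNF Lower Bound and of the Main Result

**Theorem 11.** *Let $m$ be sufficiently large. Let $f$ be a Boolean function on $E(G_m)$ that accepts every directed Hamiltonian cycle of $G_m$ and accepts only connected spanning subgraphs. Then every complete DNNF computing $f$ has size at least $m!/2$.*

*Proof.* Play the game on $f$ and the set $S$ of connected routings. By Lemma 7, Adam can answer every v-tree with a good partition. By Lemma 9, each rectangle that Charlotte then gives has measure at most $2/(m\cdot m!)$. By (5), she needs at least $m!/2$ rounds to cover $S$. The claim follows from Theorem 3. ∎

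*Proof of Theorem 1.* The upper bound is Lemma 10. For the lower bound, put $m=\lfloor(k-41)/2\rfloor$. Then $G_m$ has pathwidth at most $2m+41\le k$ and has $O(k^8)$ vertices.

Let $\mathcal F$ be the family of Hamiltonian cycles or of spanning trees of the underlying graph, or the family of directed Hamiltonian cycles or of spanning arborescences of $G_m$. In each case all members of $\mathcal F$ have the same size and are connected. Moreover, every directed Hamiltonian cycle of $G_m$ contains a member of $\mathcal F$.

So Lemma 4 turns a tropical circuit of size $s$ for $\mathcal F$ into a DNNF for a function as in Theorem 11. After completion, this DNNF has size $O(s\,m^8)$. Hence
$$s=\Omega(m!/m^8)\ge k^{k/2}2^{-O(k)}. \qquad ∎$$

## 7 Conclusion

We have shown that pure dynamic programming for the TSP on graphs of pathwidth $k$ costs $k^{k/2}$ in the worst case, up to factors $2^{O(k)}$ and linear in the number of vertices. By Lemma 10 and Theorem 11, the same is true of the DNNF size of the set of Hamiltonian cycles. The proof combines an adversarial choice of cuts with an exact bound on the rectangles of the Raz–Spieker matrix.

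Two constants remain undetermined. First, our lower bound also holds for treewidth, but there the textbook algorithm pays more, because it combines two tables at each join node. A matching bound seems to require a three-part version of Theorem 2. How large can $|A||B||C|$ be if every product in $ABC$ is an $n$-cycle?

Second, for spanning trees the textbook algorithm stores all partitions of a bag, of which there are $k^{k-o(k)}$, while we prove only $k^{k/2}2^{-O(k)}$. Corollary 6 suggests that an argument based on a single cut cannot do better. We do not know whether the algorithm or the lower bound can be improved.
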